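# Antichains and spectra of Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplansky and Grätzer asked which posets are prime spectra of commutative rings or, equivalently, of bounded distributive lattices. Esakia asked the same question for Heyting algebras. We answer both questions for all posets without infinite antichains. Such a poset is the spectrum of a ring if and only if it has enough gaps and its nonempty chains have suprema and infima. It is the spectrum of a Heyting algebra if and only if, in addition, it omits one configuration, which we call a *spur*.

For Heyting algebras, the bound on antichains is optimal. Already among trees with countable antichains, their spectra cannot be defined in monadic second-order logic, even with conjunctions and quantifier strings of arbitrary infinite length, nor by an infinitary universal second-order sentence. In this sense, the problem of describing the forests that are spectra of Heyting algebras, left open by Fornasiere and Moraschini, has no solution. The spectra of rings are undefinable in the same sense among arbitrary posets.

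## 1. Introduction

Ordered by inclusion, the prime ideals of a commutative ring with unit form a poset, called its *prime spectrum*. So do the prime filters of a bounded distributive lattice. Kaplansky [19, pp. 5–7] asked which posets arise in the first way, and Grätzer [14, Problem 34] which arise in the second. By results of Stone and Hochster the two classes coincide (see [15]), and their members are called *representable*. They are exactly the inverse limits of finite posets [18, 28], but this does not tell us how to recognize one from its order.

Kaplansky found two necessary conditions. Every nonempty chain must have a supremum and an infimum, and the poset must have *enough gaps*: each nontrivial interval contains a covering pair. These conditions are sufficient for finite posets, for forests, and for the order duals of forests, known as root systems [20]. They are not sufficient in general [21, Example 2.1].

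In 1985, Esakia asked for a description of the prime spectra of Heyting algebras [9, Appendix A.5]. These posets are called *Esakia representable*, and they form a proper subclass of the representable ones [7, Example 5.6]. Extending a result of [4], Fornasiere and Moraschini [11] proved that Kaplansky's conditions characterize Esakia representability for root systems and for well-ordered forests. They left the case of arbitrary forests open, and pointed out that no concrete condition was known that singles out the Esakia representable posets among the representable ones.

We first solve both representation problems for posets without infinite antichains. This class contains all posets of finite width. In particular, it contains the spectra of the subdirectly irreducible members of every variety of Heyting algebras of bounded width, and the spectra of NIP rings (see [17, Fact 2.11]). We show that in this class Kaplansky's two conditions characterize representability (Theorem 3.1). Moreover, Esakia representability requires just one further condition, the absence of spurs (Theorem 3.3).

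We then show that Esakia's problem changes nature once countable antichains are allowed. To this end, we determine when certain trees, called *combs*, are Esakia representable. The answer is that one chain must embed into a reduced product of other chains (Theorem 6.2). From this we deduce the following.

1. No sentence of infinitary monadic second-order logic singles out the Esakia representable trees among the representable trees with countable antichains. Neither does any infinitary universal second-order sentence (Theorem 7.1).
2. For an infinite cardinal $\kappa$, the Esakia representable posets without antichains of size $\kappa$ are definable in infinitary monadic second-order logic exactly when $\kappa=\aleph_0$ (Corollary 7.2).
3. The Esakia representability of combs encodes every partial order (Theorem 7.5). Hence it cannot be decided by inequalities between ranks or cardinal invariants of the teeth (Corollary 7.6).

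The monadic logic in question expresses Kaplansky's conditions, well-orderedness, the absence of spurs, and every fixed bound on cardinalities. Thus the descriptions in [11, 20] have no analogue for arbitrary Esakia representable forests. Lastly, we obtain the same undefinability results for the problem of Kaplansky and Grätzer (Theorem 8.1). These negative results concern the logics just named. They do not exclude descriptions that assert the existence of auxiliary structure, as the one by inverse limits does.

The topology used in our positive results goes back to Wolk [32] and Naito [25]. The main new step is that a compact ordered space with enough gaps and no infinite antichain satisfies the Priestley separation axiom (Theorem 4.1). Earlier results of this kind assume that the space is scattered [6] or, in domain theory, countable [33]. Forbidden configurations for a *given* metrizable Priestley topology to be Esakia were found in [5]. The use of infinitary undefinability to settle representation problems is due to Wehrung [30, 31]. Our arguments also use the composition method [10, 27], a variant of Baumgartner's order types [3], and an example of Adams and van der Zypen [2].

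## 2. Representable posets

We work in ZFC. For a subset $Y$ of a poset, ${\uparrow}Y$ and ${\downarrow}Y$ are the upset and the downset generated by $Y$, and $\max Y$ is the set of its maximal elements. We write $x\prec y$ when $x<y$ and nothing lies strictly in between. Directed and filtered sets are nonempty. A *tree* is a poset with a least element whose principal downsets are chains.

**Definition 2.1.** A poset is *Dedekind complete* if all its nonempty chains have suprema and infima. It has *enough gaps* if, whenever $x<y$, there are $x',y'$ with $x\le x'\prec y'\le y$.

**Definition 2.2.** A *compact ordered space* is a compact Hausdorff space $X$ with a partial order that is closed in $X\times X$. A set *separates $A$ from $B$* if it contains $A$ and misses $B$. We call $X$

1. a *Priestley space* if, whenever $x\nleq y$, some clopen upset separates $x$ from $y$;
2. an *Esakia space* if it is a Priestley space in which ${\downarrow}O$ is open for every open $O$.

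A compact space with a partial order satisfying the separation axiom in (1) is automatically a compact ordered space, and its clopen sets form a base. Priestley and Esakia dualities [9, 26] yield the following.

**Theorem 2.3.** *A poset is representable iff it underlies a Priestley space, and Esakia representable iff it underlies an Esakia space.*

**Proposition 2.4** ([19, pp. 5–7], [20, Thm. 3.1], [21, Thm. 4.1]). *Representable posets are Dedekind complete and have enough gaps. Every tree with these two properties is representable. Disjoint unions of representable posets are representable.*

The next facts are standard (see [24] and [13, Section VI-1]).

**Proposition 2.5.** *Let $X$ be a compact ordered space.*

1. *If $Y$ is closed, so are ${\uparrow}Y$ and ${\downarrow}Y$.*
2. *A nonempty chain converges to its supremum as an increasing net, and to its infimum as a decreasing net. Hence every closed set $Y$ contains the suprema and infima of its nonempty chains, and $Y\subseteq{\downarrow}\max Y$.*
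3. *If a closed upset $A$ and a closed downset $B$ are disjoint, some continuous order preserving map $X\to[0,1]$ equals $1$ on $A$ and $0$ on $B$. If $X$ is a Priestley space, some clopen upset separates $A$ from $B$.*

We also need a well-known consequence of Iwamura's lemma (see [22]).

**Lemma 2.6.** *In a Dedekind complete poset, directed sets have suprema and filtered sets have infima. A subset that contains the infima of its nonempty chains contains the infima of its filtered subsets.*

## 3. Posets without infinite antichains

Our first theorem shows that Kaplansky's conditions are sufficient when antichains are finite.

**Theorem 3.1.** *A poset without infinite antichains is representable iff it is Dedekind complete and has enough gaps.*

For Heyting algebras, one configuration must be excluded.

**Definition 3.2.** An element $y$ of a Dedekind complete poset is a *spur* when

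- (S1) $y$ is not the infimum of any nonempty chain that omits $y$, and
- (S2) there is a nonempty chain $C$ such that $\inf C\le y$ and $C\cap{\downarrow}y=\emptyset$.

For example, take a chain $r<\dots<x_1<x_0$ and add a point $y>r$ incomparable with every $x_n$. Then $y$ is a spur. This is the poset of [7, Example 5.6].

The two classes treated in [11] have no spurs. In a well-ordered forest, (S2) never holds. In a root system, and in particular in a chain, (S2) forces $\inf C=y$, against (S1).

**Theorem 3.3.** *A poset without infinite antichains is Esakia representable iff it is Dedekind complete, has enough gaps, and has no spurs.*

The proofs occupy this section and the next two. The *interval topology* of a poset $X$ is the coarsest one in which all the sets ${\uparrow}x$ and ${\downarrow}x$ are closed. For an ultrafilter $\mathcal U$ on $X$, let
$$I(\mathcal U)=\{x:{\uparrow}x\in\mathcal U\}\quad\text{and}\quad F(\mathcal U)=\{x:{\downarrow}x\in\mathcal U\}.$$
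In this topology, $\mathcal U$ converges to $z$ iff $z$ is an upper bound of $I(\mathcal U)$ and a lower bound of $F(\mathcal U)$.

The next two results are essentially known [25, 32]. We prove them in the form we need.

**Lemma 3.4.** *Let $X$ be Dedekind complete and without infinite antichains, and let $\mathcal U$ be an ultrafilter on $X$. Then $I(\mathcal U)\in\mathcal U$ or $F(\mathcal U)\in\mathcal U$. In the first case, $I(\mathcal U)$ is directed and its supremum is the unique limit of $\mathcal U$ in the interval topology. In the second, $F(\mathcal U)$ is filtered and its infimum is the unique limit.*

*Proof.* Write $I=I(\mathcal U)$ and $F=F(\mathcal U)$. Suppose that $N=X\smallsetminus(I\cup F)$ belongs to $\mathcal U$. For each $x\in N$, the set of elements incomparable with $x$ also belongs to $\mathcal U$. So we can choose $x_0,x_1,\ldots\in N$ recursively, each incomparable with the previous ones. This is impossible, whence $I\in\mathcal U$ or $F\in\mathcal U$.

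By symmetry, assume that $I\in\mathcal U$. For $x,y\in I$, the set $I\cap{\uparrow}x\cap{\uparrow}y$ belongs to $\mathcal U$ and so is nonempty. Thus $I$ is directed and has a supremum $z$. If $x\in I$ and $y\in F$, then ${\uparrow}x\cap{\downarrow}y\neq\emptyset$, so $x\le y$. Hence $z$ is a lower bound of $F$, and $\mathcal U$ converges to $z$.

Any limit $z'$ is an upper bound of $I$, so $z\le z'$. Moreover, $I\subseteq{\downarrow}z$ implies $z\in F$, so $z'\le z$. ∎

**Proposition 3.5.** *A Dedekind complete poset without infinite antichains is a compact ordered space in its interval topology, and in no other topology.*

*Proof.* By Lemma 3.4, the interval topology is compact and Hausdorff. To see that the order is closed, take an ultrafilter on $X\times X$ that contains it. Let $\mathcal U$ and $\mathcal V$ be its two projections, with limits $a$ and $b$. We must show that $a\le b$. Notice that $I(\mathcal U)\subseteq I(\mathcal V)$ and $F(\mathcal V)\subseteq F(\mathcal U)$.

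If $I(\mathcal U)\in\mathcal U$, then $a=\sup I(\mathcal U)\le b$. If $F(\mathcal V)\in\mathcal V$, then $a\le\inf F(\mathcal V)=b$. In the remaining case, $F(\mathcal U)\in\mathcal U$ and $I(\mathcal V)\in\mathcal V$. Then there are $x\in F(\mathcal U)$ and $y\in I(\mathcal V)$ with $x\le y$, and we get $a\le x\le y\le b$.

Every topology that makes $X$ a compact ordered space contains the interval topology. Two comparable compact Hausdorff topologies are equal. ∎

## 4. Priestley separation axiom

The passage from compact ordered spaces to Priestley spaces is provided by the next result.

**Theorem 4.1.** *A compact ordered space with enough gaps and without infinite antichains is a Priestley space.*

The hypothesis on antichains cannot be dropped, since a compact ordered space whose chains have at most two elements need not be a Priestley space [29].

Fix a compact ordered space $X$. Call a subset of $X$ *bad* if it is closed and order convex and, with the induced order and topology, is not a Priestley space. We will extract an infinite antichain from any bad set.

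**Lemma 4.2.** *Let $K\subseteq X$ be closed and convex. Let $A$ be a closed upset of $K$ and $B$ a closed downset of $K$ disjoint from $A$. If no clopen upset of $K$ separates $A$ from $B$, then $K\smallsetminus(A\cup B)$ contains a bad set.*

*Proof.* Take a continuous order preserving $f\colon K\to[0,1]$ that equals $1$ on $A$ and $0$ on $B$. The set $M=f^{-1}[\frac13,\frac23]$ is closed, convex, and disjoint from $A\cup B$.

Suppose that $M$ is not bad. In $M$, the set $f^{-1}(\frac23)$ is a closed upset and $f^{-1}(\frac13)$ a closed downset. So some clopen upset $W$ of $M$ separates the former from the latter. Then $W\cup f^{-1}[\frac23,1]$ is a closed upset of $K$ whose complement is the closed set $(M\smallsetminus W)\cup f^{-1}[0,\frac13]$. It separates $A$ from $B$, a contradiction. ∎

**Lemma 4.3.** *If $M$ is bad and $W$ is a clopen upset of $M$, then $W$ or $M\smallsetminus W$ is bad.*

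*Proof.* Both sets are closed and convex. Suppose that both are Priestley spaces. Working in $M$, take $x\nleq y$ and let $A={\uparrow}x$ and $B={\downarrow}y$.

Choose a clopen upset $P$ of $M\smallsetminus W$ separating $A\smallsetminus W$ from $B\smallsetminus W$. Since $B$ is a downset, it misses the closed upset ${\uparrow}P$. So there is a clopen upset $Q$ of $W$ separating $(A\cup{\uparrow}P)\cap W$ from $B\cap W$. Then $P\cup Q$ is a clopen upset of $M$ separating $x$ from $y$. Thus $M$ is a Priestley space, a contradiction. ∎

**Lemma 4.4.** *Suppose that $X$ has enough gaps. Every bad set $K$ contains a point $p$ and a bad set $K'$ whose elements are all incomparable with $p$.*

*Proof.* Choose $x\nleq y$ in $K$ such that no clopen upset of $K$ separates $x$ from $y$. We may assume that
$$\text{there is no } z \text{ with } y<z<x. \tag{1}$$
Indeed, if $y<x$, take $y\le y'\prec x'\le x$. These points lie in $K$ by convexity, and an upset separating $x'$ from $y'$ would separate $x$ from $y$. So we can replace $x,y$ with $x',y'$.

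By Lemma 4.2, there is a bad set $M\subseteq K$ disjoint from ${\uparrow}x\cup{\downarrow}y$. Consider the closed upset $A=M\cap{\uparrow}y$ and the closed downset $B=M\cap{\downarrow}x$ of $M$. They are disjoint by (1), because $x,y\notin M$.

If no clopen upset of $M$ separates $A$ from $B$, Lemma 4.2 gives a bad set $K'\subseteq M\smallsetminus(A\cup B)$, and we take $p=x$.

Otherwise, let $W$ be a clopen upset of $M$ separating $A$ from $B$. The elements of $W$ are incomparable with $x$, and those of $M\smallsetminus W$ are incomparable with $y$. By Lemma 4.3, one of these two sets is bad. ∎

*Proof of Theorem 4.1.* Suppose that $K_0=X$ is bad. Lemma 4.4 yields bad sets $K_0\supseteq K_1\supseteq\cdots$ and points $p_n\in K_n$ such that $p_n$ is incomparable with every element of $K_{n+1}$. The points $p_n$ form an infinite antichain. ∎

*Proof of Theorem 3.1.* The conditions are necessary by Proposition 2.4. They are sufficient by Proposition 3.5 and Theorems 4.1 and 2.3. ∎

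Since the topology is unique, the bounded distributive lattice with a given spectrum without infinite antichains is unique up to isomorphism.

## 5. Spurs

In this section, $X$ is a Dedekind complete poset with enough gaps and without infinite antichains. We equip it with the interval topology, which is its only Priestley topology. To prove Theorem 3.3, it remains to show that $X$ is an Esakia space iff it has no spurs.

**Lemma 5.1.** *An element $y$ satisfies* (S1) *iff ${\uparrow}y\smallsetminus\{y\}$ is closed. It satisfies* (S2) *iff ${\downarrow}y$ is not open.*

*Proof.* Condition (S1) says that the upset ${\uparrow}y\smallsetminus\{y\}$ contains the infima of its nonempty chains. The negation of (S2) says the same of the upset $X\smallsetminus{\downarrow}y$. So it suffices to show that an upset $U$ has this property iff it is closed.

Closed sets have the property by Proposition 2.5. Conversely, suppose that $U$ has it, and let $\mathcal U$ be an ultrafilter that contains $U$ and converges to $z$. We use Lemma 3.4. If $I(\mathcal U)\in\mathcal U$, then $z$ lies above an element of $I(\mathcal U)\cap U$, so $z\in U$. Otherwise, $z$ is the infimum of the filtered set $F(\mathcal U)$. This set lies in $U$, because ${\downarrow}x$ meets $U$ for each $x\in F(\mathcal U)$. Hence $z\in U$ by Lemma 2.6. ∎

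*Proof of Theorem 3.3.* Suppose that $X$ is an Esakia space and that $y$ satisfies (S1). By Lemma 5.1 and Proposition 2.5, some clopen downset $V$ contains $y$ and misses ${\uparrow}y\smallsetminus\{y\}$. Thus $y\in\max V$. The antichain $\max V$ is finite, so
$$O=V\smallsetminus{\downarrow}(\max V\smallsetminus\{y\})$$
is open. Since $V={\downarrow}\max V$, we have $y\in O\subseteq{\downarrow}y$. Therefore ${\downarrow}y={\downarrow}O$ is open, and $y$ is not a spur.

Conversely, suppose that there are no spurs. It suffices to show that ${\downarrow}O$ is open for each clopen $O$. If $y\in\max O$, then ${\uparrow}y\smallsetminus\{y\}={\uparrow}y\smallsetminus O$ is closed. So $y$ satisfies (S1) and hence fails (S2), that is, ${\downarrow}y$ is open. Consequently, ${\downarrow}O=\bigcup_{y\in\max O}{\downarrow}y$ is open. ∎

## 6. Esakia representable combs

When infinite antichains are allowed, an Esakia space can have spurs, because a spur can be the limit of an antichain. We now determine exactly when this can be arranged in a simple family of trees.

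For a chain $L$, let $\mathsf D(L)$ be the chain of its downsets, ordered by inclusion. For $a\in L$, let
$$U_a=\{I\in\mathsf D(L):a\in I\}.$$
The chain $\mathsf D(L)$ is complete, and its covering pairs are the pairs ${\downarrow}a\smallsetminus\{a\}\prec{\downarrow}a$. It has enough gaps and no spurs, so it is an Esakia space in its interval topology. Its nonempty proper clopen upsets are exactly the sets $U_a$, and $a<b$ iff $U_a\supsetneq U_b$. For an ordinal $\delta$, we have $\mathsf D(\delta)\cong\delta+1$.

**Definition 6.1.** Let $L$ be a chain with a least element, and let $M_0,M_1,\ldots$ be nonempty chains. Their *comb* consists of a chain
$$r<\dots<x_2<x_1<x_0$$
and of pairwise disjoint *teeth* $T=\mathsf D(L)$ and $T_n=\mathsf D(M_n)$. The order is generated by placing $T$ above $r$ and each $T_n$ above $x_n$. When all the $M_n$ equal $M$, we denote the comb by $\mathsf C(L,M)$.

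Thus ${\uparrow}x_n$ consists of $x_0,\dots,x_n$ and $T_0,\dots,T_n$. A comb is a Dedekind complete tree with enough gaps, so it is representable. Being a union of countably many chains, it has only countable antichains.

Let $N\subseteq\mathbb N$ be infinite. For $f,g\in\prod_{n\in N}M_n$, write $f<^*g$ if $f(n)<g(n)$ for almost all (that is, all but finitely many) $n\in N$. We say that $L$ *embeds into $\prod_{n\in N}M_n$ modulo finite sets* if there are functions $f_a$ in this product, for $a\in L$, such that $a<b$ implies $f_a<^*f_b$.

**Theorem 6.2.** *The comb of $L$ and $M_0,M_1,\ldots$ is Esakia representable iff $L$ embeds into $\prod_{n\in N}M_n$ modulo finite sets for some infinite $N\subseteq\mathbb N$. In particular, $\mathsf C(L,M)$ is Esakia representable iff $L$ embeds into $M^{\mathbb N}$ modulo finite sets.*

*Proof.* Let $X$ be the comb and $t$ the least element of $T$.

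*Necessity.* Suppose that $X$ carries an Esakia topology. Each tooth is a principal upset and hence closed, so it carries its interval topology by Proposition 3.5. For $a\in L$, the closed upset $U_a\subseteq T$ misses the closed downset $(T\smallsetminus U_a)\cup\{r\}$. Hence there is a clopen upset $V_a$ of $X$ with $V_a\cap T=U_a$.

**Claim 6.3.** *There are an infinite $N\subseteq\mathbb N$ and points $z_n\in T_n$, for $n\in N$, that converge to $t$.*

*Proof of the Claim.* The closed downset ${\downarrow}{\uparrow}x_m$ consists of $r$, all the points $x_k$, and the teeth $T_0,\dots,T_m$. Choose clopen upsets $P_0\supseteq P_1\supseteq\cdots$ such that $P_m$ separates $T$ from ${\downarrow}{\uparrow}x_m$. Their intersection is $T$.

Let $0$ be the least element of $L$, so that $U_0=T\smallsetminus\{t\}$. The clopen sets $O_m=P_m\smallsetminus V_0$ decrease and have intersection $\{t\}$. By compactness, they form a neighbourhood base at $t$.

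The open set ${\downarrow}O_m$ contains $r=\inf_k x_k$, so it contains some $x_k$ by Proposition 2.5. Thus $O_m$ meets ${\uparrow}x_k$. By the choice of $P_m$, it follows that $O_m$ meets a tooth $T_n$ with $n>m$. As this holds for every $m$, we can choose the required points recursively. ∎

Fix $a\in L$. The open set ${\downarrow}V_a\smallsetminus V_a$ contains $t$, and hence contains $z_n$ for almost all $n\in N$. For such $n$, the set $V_a\cap T_n$ is a nonempty proper clopen upset of $T_n$. Therefore it equals $U_{f_a(n)}$ for a unique $f_a(n)\in M_n$. Define $f_a(n)$ arbitrarily for the remaining $n\in N$.

If $a<b$, the clopen set $V_a\smallsetminus V_b$ meets $T$. So the open set ${\downarrow}(V_a\smallsetminus V_b)$ contains $t$, and hence almost all the $z_n$. Consequently, $V_a\smallsetminus V_b$ meets $T_n$ for almost all $n\in N$. As $T_n$ is a chain, this gives $V_a\cap T_n\supsetneq V_b\cap T_n$ for these $n$. We conclude that $f_a<^*f_b$.

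*Sufficiency.* Suppose that $N$ and the functions $f_a$ are given. For $a\in L$, let
$$W_a=U_a\cup\bigcup_{n\in N}U_{f_a(n)}\cup\bigcup_{n\notin N}T_n,$$
where $U_a\subseteq T$ and $U_{f_a(n)}\subseteq T_n$. Add two endpoints $\pm\infty$ to $L$. Let $W_{-\infty}$ be the union of all the teeth and let $W_{+\infty}=\emptyset$. For $a<b$ in $L\cup\{\pm\infty\}$, we have:

- (W1) $W_b\smallsetminus W_a$ is contained in finitely many of the teeth $T_n$;
- (W2) $W_a\smallsetminus W_b$ meets $T$, and meets $T_n$ for almost all $n\in N$.

Let $\mathcal S$ consist of the sets $W_a$, the sets ${\uparrow}x_n$, and the clopen upsets of the teeth $T_n$. All these are upsets of $X$. Give $X$ the topology generated by the members of $\mathcal S$ and their complements. Every tooth inherits its interval topology, each $T_n$ is clopen, and each $x_n$ is isolated.

**Claim 6.4.** *$X$ is a Priestley space.*

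*Proof of the Claim.* Let $x\nleq y$, so that $x\ne r$. If $x=x_n$, then ${\uparrow}x_n$ separates $x$ from $y$. If $x\in T_n$, a clopen upset of $T_n$ does. If $x,y\in T$, some $W_a$ does. If $x\in T$ and $y\notin T$, then $W_{-\infty}$ or some $W_{-\infty}\smallsetminus T_n$ does.

For compactness, let $\mathcal U$ be an ultrafilter on $X$. The subspaces $T$ and ${\uparrow}x_n$ are compact, so we may assume that none of them belongs to $\mathcal U$. If $W_{-\infty}\notin\mathcal U$, then no member of $\mathcal S$ belongs to $\mathcal U$, and $\mathcal U$ converges to $r$.

Otherwise, let $I=\{a\in L:W_a\in\mathcal U\}$. By (W1), this is a downset of $L$, that is, a point of $T$. A member of $\mathcal S$ contains this point iff it belongs to $\mathcal U$. So $\mathcal U$ converges to $I$. ∎

**Claim 6.5.** *If $O$ is open, so is ${\downarrow}O$.*

*Proof of the Claim.* By (W1), every neighbourhood of a point $y\in T$ contains a set of the form
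$$B(a,b,m)=(W_a\smallsetminus W_b)\smallsetminus{\uparrow}x_m,$$
where $a<b$ in $L\cup\{\pm\infty\}$ and $y\in W_a\smallsetminus W_b$. Every neighbourhood of $r$ contains one of the open sets $\{r\}\cup\{x_n:n>m\}$. Together with (W2), this shows that every nonempty open set meets some ${\uparrow}x_n$.

Let $z\in{\downarrow}O$. We show that $z$ is an interior point of ${\downarrow}O$. This is clear if $z=x_n$. It also holds if $z\in T_n$, because $T_n$ is a clopen upset and an Esakia space. If $z=r$, choose $m$ with $x_m\in{\downarrow}O$. Then the neighbourhood $\{r\}\cup\{x_n:n>m\}$ lies in ${\downarrow}O$.

Lastly, let $z\in T$. Choose $y\in O$ above $z$ and a neighbourhood $B(a,b,m)\subseteq O$ of $y$. By (W2), we can increase $m$ so that $B(a,b,m)$ meets $T$ and every $T_n$ with $m<n\in N$. The set $B(-\infty,b,m)$ is an open neighbourhood of $z$.

Every tooth that meets $B(-\infty,b,m)$ also meets $B(a,b,m)$. For the teeth $T_n$ with $n\notin N$, this is because the two sets agree on them. Now a point of $B(-\infty,b,m)$ either belongs to $W_a$, and then to $B(a,b,m)$, or lies below every point of $W_a$ in its tooth. In both cases it belongs to ${\downarrow}B(a,b,m)\subseteq{\downarrow}O$. ∎

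Thus $X$ is an Esakia space. The last assertion of the theorem follows by enumerating $N$. ∎

Even with well-ordered teeth, the condition in Theorem 6.2 involves difficult cardinal arithmetic.

**Example 6.6.** Suppose that $\aleph_\omega$ is a strong limit cardinal, and let $L=\omega_{\omega+2}$ and $M_n=\omega_n$. If the comb is Esakia representable, then $\aleph_{\omega+2}\le\prod_n\aleph_n=2^{\aleph_\omega}$. Conversely, if $2^{\aleph_\omega}\ge\aleph_{\omega+2}$, Shelah's pcf theory provides an infinite $N$ and a $<^*$-increasing sequence of length $\omega_{\omega+2}$ in $\prod_{n\in N}\omega_n$ (see [1]). So this comb is Esakia representable exactly when the singular cardinal hypothesis fails at $\aleph_\omega$.

## 7. Undefinability

The logic $\mathsf{MSO}_\infty$ has variables for elements and for subsets, and atomic formulas $x\le y$, $x=y$, and $x\in Z$. Its formulas are closed under negation, under conjunction of any set of formulas, and under quantification over any set of variables of either kind. Omitting the set variables and allowing arbitrary signatures gives the logic $\mathcal L_{\infty\infty}$.

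A class of posets is *projective* if there is an $\mathcal L_{\infty\infty}$-sentence $\psi$, in a signature containing $\le$ and a unary predicate $R$, such that the class consists of the structures $\langle R^{\mathfrak M};\le\rangle$ with $\mathfrak M\models\psi$. Suppose that a class is defined by a sentence $\forall\vec S\,\psi$, where $\vec S$ is any set of relation variables and $\psi\in\mathcal L_{\infty\infty}$. Then its complement is projective.

Let $\mathcal K$ be the class of combs $\mathsf C(\alpha,\beta)$, where $\alpha$ and $\beta$ are nonzero ordinals. Its members are representable trees with countable antichains. Each of them becomes well ordered when the single descending sequence $x_0>x_1>\cdots$ is removed.

**Theorem 7.1.**

1. *No sentence of $\mathsf{MSO}_\infty$ holds in exactly those members of $\mathcal K$ that are Esakia representable.*
2. *No projective class contains exactly those members of $\mathcal K$ that are not Esakia representable.*

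The conditions of Theorem 3.3, including the finiteness of antichains, can be written in $\mathsf{MSO}_\infty$. Hence we obtain the announced dichotomy.

**Corollary 7.2.** *Let $\kappa$ be an infinite cardinal. The class of Esakia representable posets without antichains of size $\kappa$ is definable in $\mathsf{MSO}_\infty$ iff $\kappa=\aleph_0$.*

The proof of Theorem 7.1 uses two standard tools. A nonempty subset $T$ of a poset is a *module* if each point outside $T$ is below all of $T$, above all of $T$, or incomparable with all of $T$. A module can be replaced by any nonempty poset, keeping these relations with the outside. The tooth $T$ of a comb is a module.

**Lemma 7.3.** *For each sentence $\varphi$ of $\mathsf{MSO}_\infty$, there is an equivalence relation on posets, with only a set of classes, such that replacing a module by an equivalent poset never changes the truth value of $\varphi$.*

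*Proof.* By coding elements as singletons, we may assume that $\varphi$ has only set variables. Its atomic formulas are then $Z\subseteq Z'$ and $Z\le Z'$, where the latter means that some element of $Z$ is below some element of $Z'$. In particular, $Z\le Z$ says that $Z$ is nonempty.

Consider posets equipped with a valuation of the variables of $\varphi$. By recursion on $\alpha$, declare two of them $\alpha$-equivalent if they satisfy the same atomic formulas and the following holds. For each $\beta<\alpha$, every reassignment of a set of variables in either of them can be matched by a reassignment of the same variables in the other, so that the results are $\beta$-equivalent. By induction, this relation has only a set of classes and preserves the formulas of quantifier rank at most $\alpha$.

Let $X'$ arise from $X$ by replacing the module $T$ with $T'$. Take valuations that agree outside the modules and make $T$ and $T'$ $\alpha$-equivalent. We show by induction on $\alpha$ that they make $X$ and $X'$ $\alpha$-equivalent. Since $T$ is a module, the atomic formulas true in $X$ are determined by those true in $T$ and by the valuation outside $T$. A reassignment is matched by copying it outside the module and using $\alpha$-equivalence inside.

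It remains to let $\alpha$ be the quantifier rank of $\varphi$ and to assign $\emptyset$ to all variables. ∎

The second tool is the downward Löwenheim–Skolem theorem for infinitary languages (see [8]).

**Lemma 7.4.** *For each $\mathcal L_{\infty\infty}$-sentence $\psi$ there is an infinite cardinal $\mu=\mu^{\aleph_0}$ with the following property. Given a model of $\psi$, a subset $A$ of size at most $\mu$, and countably many unary functions on the model, some substructure of size at most $\mu$ contains $A$, is closed under the functions, and satisfies $\psi$.*

Indeed, let $\theta$ be an infinite bound on the number of subformulas, symbols, and variables of $\psi$. One takes $\mu=2^\theta$ and closes under Skolem functions.

*Proof of Theorem 7.1.* (1) Let $\varphi$ be a sentence, and consider the equivalence relation of Lemma 7.3. One of its classes contains $\mathsf D(\lambda)$ for arbitrarily large cardinals $\lambda$. Choose two such infinite cardinals with $\lambda'>2^\lambda$. Then $\mathsf C(\lambda,\lambda)$ and $\mathsf C(\lambda',\lambda)$ agree on $\varphi$. By Theorem 6.2, the first is Esakia representable, as constant functions show. The second is not, because $|\lambda^{\mathbb N}|<\lambda'$.

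(2) Suppose that $\psi$ defines such a projective class, and let $\mu$ be given by Lemma 7.4. Let $\nu$ be the supremum of the ordinal powers $\mu^k$, for $k\in\mathbb N$. Then $|\nu^{\mathbb N}|=\mu$, so $\mathsf C(\mu^+,\nu)$ is not Esakia representable. Hence it arises from a model of $\psi$.

Take a submodel of $\psi$ of size $\mu$ that contains both endpoints of the tooth $T$ and all the points of the comb outside $T$. Its poset is isomorphic to $\mathsf C(\delta,\nu)$ for some $0<\delta<\mu^+$. We reach a contradiction by showing that this comb is Esakia representable.

By the Milner–Rado theorem [23], $\delta$ is the union of sets $A_0,A_1,\ldots$ such that $A_k$ has order type at most the ordinal power $\mu^k$. The lexicographic product of the ordinals $\mu^k+1$, for $k\le n$, has order type less than $\nu$. Identify it with an initial segment of $\nu$, and for $\xi<\delta$ let
$$f_\xi(n)=\langle\operatorname{otp}(A_0\cap\xi),\dots,\operatorname{otp}(A_n\cap\xi)\rangle.$$
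Suppose that $\xi<\eta$ and $\xi\in A_k$. For $n\ge k$, no coordinate of $f_\xi(n)$ exceeds that of $f_\eta(n)$, and the coordinate of index $k$ is strictly smaller. Hence $f_\xi<^*f_\eta$, and Theorem 6.2 applies. ∎

This proof exploits the sizes of the teeth. One might therefore hope for a description that compares cardinalities or ranks. The next theorem shows that the obstruction is finer. Its proof adapts the ladder orders of Baumgartner [3], with ladders of length $\omega_1$ so that the argument survives countable reduced powers. For the facts on stationary sets and partitions that we use, see [16, Chapters 8 and 9].

**Theorem 7.5.** *For every poset $P$ there are chains $L_p$, for $p\in P$, such that*
$$\mathsf C(L_p,L_q)\text{ is Esakia representable}\iff p\le q.$$

*Proof.* Choose an infinite cardinal $\kappa=\kappa^{\aleph_0}\ge|P|$, and let $\lambda=\kappa^+$. The set $E$ of ordinals below $\lambda$ of cofinality $\omega_1$ is stationary. So it contains pairwise disjoint stationary sets $E_p$, for $p\in P$.

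For $\delta\in E$, fix a strictly increasing cofinal map $c_\delta\colon\omega_1\to\delta$. Write $\gamma\lhd\delta$ when $c_\gamma$ precedes $c_\delta$ lexicographically, and add the ordinal $0$ to $\langle E;\lhd\rangle$ as a least element. Let
$$L_p=\{0\}\cup\bigcup_{q\le p}E_q,$$
ordered by $\lhd$. If $p\le q$, then $L_p\subseteq L_q$, and constant functions embed $L_p$ into $L_q^{\mathbb N}$ modulo finite sets.

Now let $p\nleq q$, and suppose that $\delta\mapsto f_\delta$ is such an embedding. Since $E_p$ misses $L_q$, we have $f_\delta(n)\ne\delta$ for all $\delta\in E_p$ and $n\in\mathbb N$. We define $s_\delta(n)$ by recording which of the following cases occurs, together with the indicated object:

- if $f_\delta(n)<\delta$, the ordinal $f_\delta(n)$;
- if $f_\delta(n)>\delta$, the initial segment of $c_{f_\delta(n)}$ formed by its values below $\delta$.

The segment in the second case is proper and hence countable. So $s_\delta$ involves only countably many ordinals below $\delta$, and these are bounded below $\delta$. By Fodor's lemma and $\kappa^{\aleph_0}<\lambda$, the sequence $s_\delta$ is the same for all $\delta$ in a stationary set $S\subseteq E_p$. After intersecting $S$ with a club, we may assume that $f_\gamma(n)<\delta$ for all $n$ and all $\gamma<\delta$ in $S$.

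Take $\gamma<\delta$ in $S$ and $n\in\mathbb N$. In the first case above, $f_\gamma(n)=f_\delta(n)$. In the second, $c_{f_\gamma(n)}$ and $c_{f_\delta(n)}$ begin with the same recorded segment. The next value of the former is below $\delta$, while that of the latter is at least $\delta$. So $f_\gamma(n)\lhd f_\delta(n)$. It follows that $f_\delta<^*f_\gamma$ fails, and therefore $\gamma\lhd\delta$.

Thus the sequences $c_\delta$ increase lexicographically as $\delta$ increases in $S$. We prove by induction on $i<\omega_1$ that $c_\delta(i)$ is constant on a final segment of $S$. By the inductive hypothesis and the regularity of $\lambda$, the restriction $c_\delta{\restriction}i$ is constant on a final segment. There, the map $\delta\mapsto c_\delta(i)$ is nondecreasing and regressive. By Fodor's lemma it is constant on an unbounded set, and hence eventually constant.

Since $\omega_1<\lambda$, the whole sequence $c_\delta$ is constant on a final segment of $S$. This is absurd, because $\sup c_\delta=\delta$. Theorem 6.2 now gives the result. ∎

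**Corollary 7.6.** *There are no set $J$ and ordinal valued invariants $\rho_j,\sigma_j$ of chains, for $j\in J$, such that $\mathsf C(L,M)$ is Esakia representable iff $\rho_j(L)\le\sigma_j(M)$ for all $j\in J$.*

*Proof.* Suppose otherwise. Apply Theorem 7.5 to an antichain $P$ of size $(2^{|J|+\aleph_0})^+$, and fix a well-order on the set $P$. When $p$ precedes $q$, colour $\{p,q\}$ with some $j$ such that $\rho_j(L_p)>\sigma_j(L_q)$. As $\mathsf C(L_q,L_q)$ is Esakia representable, we have $\sigma_j(L_q)\ge\rho_j(L_q)$, whence $\rho_j(L_p)>\rho_j(L_q)$. The Erdős–Rado theorem gives an infinite homogeneous set, and so an infinite descending sequence of ordinals. ∎

## 8. Arbitrary representable posets

All combs are representable, so the previous section says nothing about spectra of rings. We close by showing that these are undefinable too, if antichains of any size are allowed.

**Theorem 8.1.** *The class of representable posets is not definable in $\mathsf{MSO}_\infty$, and its complement in the class of posets is not projective.*

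We use, up to order duality, the countable poset of Adams and van der Zypen [2]. Let $Q$ be the set of sequences of natural numbers of length at most $\omega$. Its order is generated by
$$s^\frown i<s^\frown(i+1)<s\quad(|s|\text{ even}),\qquad s^\frown i>s^\frown(i+1)>s\quad(|s|\text{ odd}),$$
where $s$ is finite. Infinite sequences are incomparable with all other elements.

We call $s^\frown i$ a *child* of $s$, and an *earlier sibling* of $s^\frown j$ when $i<j$. An upward step from a sequence of odd length leads to a later sibling, to its parent, or to a child. From a sequence of even length, it leads only to an earlier sibling. It follows that there are no cycles and that the lengths of comparable sequences differ by at most one. It also follows that a finite sequence is the supremum of its children if its length is even, and their infimum if its length is odd.

For a nonzero cardinal $\lambda$, let $Q_\lambda$ be the union of $\lambda$ copies of $Q$ with their empty sequences identified. Let $P_\lambda\subseteq Q_\lambda$ consist of the finite sequences. We write $A_\mu$ for an antichain of size $\mu$ and $\sqcup$ for disjoint union.

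**Proposition 8.2.** *The poset $P_\lambda\sqcup A_\mu$ is representable if $\mu\ge\lambda\cdot2^{\aleph_0}$. It is not representable if $\mu$ is infinite and $\lambda>2^{2^\mu}$.*

*Proof.* For a nonempty finite sequence $s$ in one of the copies, let $C_s$ be the set of its extensions in that copy, including $s$. Give $Q_\lambda$ the topology generated by the sets $C_s$ and their complements. It is compact. Indeed, given an ultrafilter, the sequences $s$ such that $C_s$ belongs to it are the nonempty finite prefixes of a single point, and this point is a limit.

Let $E_s$ be the union of $C_s$ and the sets $C_{s'}$, for the earlier siblings $s'$ of $s$. This set is clopen. Inspection of the generating relations shows that it is an upset when $|s|$ is even and a downset when $|s|$ is odd. Its members have length at least $|s|$.

Let $x\nleq y$. To verify the Priestley separation axiom, it suffices to find $s$ of even length with $x\in E_s$ and $y\notin E_s$, or of odd length with $y\in E_s$ and $x\notin E_s$. If $x$ and $y$ do not lie in a common copy, take the prefix of $y$ of length one. Otherwise:

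- If both are infinite, take a sufficiently long prefix of $x$ of even length.
- If $x$ has a prefix of even length greater than $|y|$, or $y$ has one of odd length greater than $|x|$, take that prefix.
- If $|x|=|y|$ is finite, take $x$ when this length is even and $y$ when it is odd.
- In the remaining case, $|x|$ is odd and $|y|=|x|\pm1$. Take the parent of the longer sequence.

In the last two cases, a failure of separation would give $x\le y$. Thus $Q_\lambda$ is a Priestley space. As a poset, it is the disjoint union of $P_\lambda$ and an antichain of size $\lambda\cdot2^{\aleph_0}$. The first assertion now follows from Proposition 2.4.

For the second, suppose that $P_\lambda\sqcup A_\mu$ carries a Priestley topology, and let $Y$ be the closure of $P_\lambda$. Let $B_n$ be the set of sequences of length at most $n$. Then $B_0$ is a singleton and $B_{n+1}={\uparrow}B_n\cup{\downarrow}B_n$, so every $B_n$ is closed.

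By Proposition 2.5, each finite sequence is the limit of its children. So $B_n$ lies in the closure of $B_{n+1}\smallsetminus B_n$, and is therefore nowhere dense in $Y$. By the Baire category theorem, $Y\smallsetminus P_\lambda$ is dense in the compact Hausdorff space $Y$. This set is contained in $A_\mu$, whence $\lambda\le|Y|\le2^{2^\mu}$. ∎

*Proof of Theorem 8.1.* Let $\varphi$ be a sentence of $\mathsf{MSO}_\infty$. By Lemma 7.3, there are infinite cardinals $\mu$ and $\lambda>2^{2^\mu}$ such that $A_\mu$ and $A_\lambda$ are equivalent. Then $P_\lambda\sqcup A_\lambda$ and $P_\lambda\sqcup A_\mu$ agree on $\varphi$, but only the first is representable.

Next, suppose that the posets that are not representable form a projective class, defined by $\psi$. Take $\mu$ as in Lemma 7.4, so that $\mu\ge2^{\aleph_0}$, and take $\lambda>2^{2^\mu}$. Then $P_\lambda\sqcup A_\mu$ arises from a model of $\psi$.

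Each copy in $P_\lambda$ is countable. So Lemma 7.4 gives a submodel of $\psi$ of size $\mu$ that contains $A_\mu$ and meets $P_\lambda$ in a nonempty union of whole copies. Its poset is isomorphic to $P_{\lambda'}\sqcup A_\mu$ for some $\lambda'\le\mu$. This poset is representable by Proposition 8.2, a contradiction. ∎

We do not know whether the representable posets with countable antichains are definable in $\mathsf{MSO}_\infty$, that is, whether Corollary 7.2 also holds for spectra of rings.

## References

[1] U. Abraham and M. Magidor. Cardinal arithmetic. In *Handbook of Set Theory*. Springer, 2010.

[2] M. E. Adams and D. van der Zypen. Representable posets and their order components. arXiv:0705.4259.

[3] J. E. Baumgartner. A new class of order types. *Ann. Math. Logic* 9 (1976), 187–222.

[4] G. Bezhanishvili, N. Bezhanishvili, T. Moraschini, and M. Stronkowski. Profiniteness and representability of spectra of Heyting algebras. *Adv. Math.* 391 (2021).

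[5] G. Bezhanishvili and L. Carai. Characterization of metrizable Esakia spaces via some forbidden configurations. arXiv:2009.00168.

[6] G. Bezhanishvili, R. Mines, and P. J. Morandi. The Priestley separation axiom for scattered spaces. *Order* 19 (2002), 1–10.

[7] G. Bezhanishvili and P. J. Morandi. Profinite Heyting algebras and profinite completions of Heyting algebras. *Georgian Math. J.* 16 (2009), 29–47.

[8] M. A. Dickmann. *Large Infinitary Languages*. North-Holland, 1975.

[9] L. Esakia. *Heyting Algebras: Duality Theory*. Springer, 2019. Translation of the Russian edition of 1985.

[10] S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. *Fund. Math.* 47 (1959), 57–103.

[11] D. Fornasiere and T. Moraschini. Trees and spectra of Heyting algebras. arXiv preprint, 2024.

[13] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, and D. S. Scott. *Continuous Lattices and Domains*. Cambridge University Press, 2003.

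[14] G. Grätzer. *Lattice Theory: First Concepts and Distributive Lattices*. Freeman, 1971.

[15] M. Hochster. Prime ideal structure in commutative rings. *Trans. Amer. Math. Soc.* 142 (1969), 43–60.

[16] T. Jech. *Set Theory*. Third edition, Springer, 2003.

[17] W. Johnson. Dp-finite and Noetherian NIP integral domains. arXiv:2302.03315.

[18] A. Joyal. Spectral spaces and distributive lattices. *Notices Amer. Math. Soc.* 18 (1971).

[19] I. Kaplansky. *Commutative Rings*. Revised edition, University of Chicago Press, 1974.

[20] W. J. Lewis. The spectrum of a ring as a partially ordered set. *J. Algebra* 25 (1973), 419–434.

[21] W. J. Lewis and J. Ohm. The ordering of Spec $R$. *Canad. J. Math.* 28 (1976), 820–835.

[22] G. Markowsky. Chain-complete posets and directed sets with applications. *Algebra Universalis* 6 (1976), 53–68.

[23] E. C. Milner and R. Rado. The pigeon-hole principle for ordinal numbers. *Proc. London Math. Soc.* 15 (1965), 750–768.

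[24] L. Nachbin. *Topology and Order*. Van Nostrand, 1965.

[25] T. Naito. On a problem of Wolk in interval topologies. *Proc. Amer. Math. Soc.* 11 (1960), 156–158.

[26] H. A. Priestley. Representation of distributive lattices by means of ordered Stone spaces. *Bull. London Math. Soc.* 2 (1970), 186–190.

[27] S. Shelah. The monadic theory of order. *Ann. of Math.* 102 (1975), 379–419.

[28] T. P. Speed. On the order of prime ideals. *Algebra Universalis* 2 (1972), 85–87.

[29] A. Stralka. A partially ordered space which is not a Priestley space. *Semigroup Forum* 20 (1980), 293–297.

[30] F. Wehrung. From noncommutative diagrams to anti-elementary classes. *J. Math. Log.* 21 (2021).

[31] F. Wehrung. Projective classes as images of accessible functors. *J. Logic Comput.* 33 (2023), 90–135.

[32] E. S. Wolk. Order-compatible topologies on a partially ordered set. *Proc. Amer. Math. Soc.* 9 (1958), 524–529.

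[33] X. Xu. Countable quasicontinuous domains are quasialgebraic. arXiv:2510.26522.
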